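\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Statement}
\newtheorem{Lem}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{MainDef}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\eps}{\varepsilon}

\title{The exact threshold for non-degenerate colorings\\ in Brooks' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring is $(c,p)$-nondegenerate if every vertex of degree at least $p$ has neighbors of $c$ different colors. Gravin showed that the coloring in Brooks' theorem can be made $(c,p)$-nondegenerate with $p$ of order $c^4$.

We prove that, for $D$ above an absolute constant, every graph with maximum degree at most $D$ and no $K_{D+1}$ has a proper $D$-coloring in which each vertex of degree $d$ has neighbors of at least $\min\{\lceil d/2\rceil,\lfloor D/2\rfloor\}$ colors. This is best possible for every $d$. In particular, the least admissible $p$ in Gravin's theorem is exactly $2c$ for all large $c$.
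\end{abstract}

\section*{Introduction}

Graphs are finite and simple. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex, $\Delta(G)$ for the maximum degree, $e(G)$ for the number of edges, and $G[X]$ for an induced subgraph. A vertex \textit{sees} a color if one of its neighbors has that color.

By Brooks' theorem [1], a graph with $\Delta(G)\le D$ and no $K_{D+1}$ is properly $D$-colorable when $D\ge3$. Gravin [2] studied how many colors the vertices can be made to see in such a coloring, using the following notion.

\begin{MainDef}
For integers $p\ge c\ge2$, a coloring is \textit{$(c,p)$-nondegenerate} if each vertex of degree at least $p$ sees at least $c$ colors.
\end{MainDef}

Let $p(c,D)$ be the least $p$ such that all graphs with $\Delta(G)\le D$ and no $K_{D+1}$ have proper $(c,p)$-nondegenerate $D$-colorings, and let $p(c)=\sup_{D\ge3}p(c,D)$. The main theorem of [2] is
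\[p(c)\le(c^3+8c^2+19c+6)(c+1).\]
In the journal version the last factor is $c-1$. We know of no later improvement for general $c$.

For $c=2$, Karpov [3] proved that a connected graph of maximum degree $D\ge8$ has a proper $(2,2)$-nondegenerate $D$-coloring unless it arises from $K_{D+1}$ by subdividing each edge at most once. Other related results give many colors that occur exactly once in a neighborhood, but they use more than $D$ colors and concern only large degrees. Liu and Reed [4] find, for large $D$, a proper $(D+1)$-coloring with at least $d(v)-\frac{8000}{8001}D$ such colors at each $v$. Chuet, Dai, Ouyang and Pirot [5] obtain $c\ge20\log D$ such colors from a palette of size $D+O(\sqrt{cD})$ when all degrees are at least $100c$.

We determine the exact answer for all large $D$.

\begin{theorem}\label{t1}
There is an absolute constant $D_0$ with the following property. If $D\ge D_0$, $\Delta(G)\le D$ and $G$ has no $K_{D+1}$, then $G$ has a proper $D$-coloring in which every vertex $v$ sees at least
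\[\min\{\lceil d(v)/2\rceil,\ \lfloor D/2\rfloor\}\]
colors.
\end{theorem}

Thus one coloring serves all values of $c$ at once.

\begin{corollary}
If $D\ge\max\{2c,D_0\}$, then $p(c,D)=2c-1$. For every $c\ge2$ we have $2c\le p(c)\le\max\{2c,D_0\}$. In particular, $p(c)=2c$ for $c\ge D_0/2$.
\end{corollary}

The main step is a stronger bound for graphs that contain nothing very close to $K_{D+1}$.

\begin{theorem}\label{t2}
Let $D$ be sufficiently large and $L=D^{1/20}$. Suppose that $\Delta(G)\le D$ and that any $D+1$ vertices of $G$ span more than $L^4$ non-edges. Then $G$ has a proper $D$-coloring such that:

1) no color occurs three times in the neighborhood of a vertex of degree at most $L$;

2) every vertex of degree $d>L$ sees at least
$\min\{\lfloor D/2\rfloor,\ \frac d2+\frac{d(D-d)}{5D}+\sqrt L\}$ colors.
\end{theorem}

Several ingredients come from the methods presented by Molloy and Reed [6]: separating dense parts of a graph, giving one color to non-adjacent pairs in them, coloring in random rounds, and exchanging colors inside cliques. Our color classes are based on the local minima of a random order, as in the usual proof of the Caro--Wei bound [7]. The constant $1/2$ appears because the first vertex of $N(v)$ is a local minimum with probability at least $d(v)/(D+d(v))$.

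\section*{Main theorem proof}

\begin{Rem}
Theorem \ref{t1} is sharp for each degree $d\le D$. In a proper $D$-coloring of $K_{D+1}$ minus an edge, the ends of the missing edge have the same color. Join a new vertex $v$ to both ends in $\lfloor d/2\rfloor$ copies of this graph, and add a pendant neighbor if $d$ is odd. Then $v$ has degree $d$ and sees at most $\lceil d/2\rceil$ colors. Also, one side of $K_{D,D}$ always receives at most $\lfloor D/2\rfloor$ colors.

Taking $d=2c-2$ in the first example and $D=2c-1$ in the second gives the lower bounds in the corollary. The upper bounds follow from Theorem \ref{t1}, and from Brooks' theorem when $D<p$.
\end{Rem}

\begin{Rem}
For $D<2c$ the graph $K_{D,D}$ shows that no $p\le D$ works. So $p(c,D)$ is now determined except for the finitely many pairs with $2c\le D<D_0$. For those pairs we prove no new upper bound. Our $D_0$ is very large, and we do not know whether $D_0=3$ is possible.
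\end{Rem}

\begin{Rem}
Throughout, $\eps$ is a sufficiently small constant and $D$ is large in terms of $\eps$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, those in $O_\eps(\cdot)$ may depend on $\eps$, and $o(\cdot)$ refers to $D\to\infty$. Put $L=D^{1/20}$ and $\ell=D^{1/50}$. An event is \textit{very likely} if it fails with probability $D^{-\omega(1)}$. We use four tools.

\textit{Local lemma} (see [6]). Consider events determined by independent variables. Suppose that for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then all the events can be avoided. In our experiments each requirement depends only on choices within bounded distance of a vertex, and shares variables with $D^{O(1)}$ others. Hence \textit{all very likely requirements of an experiment can be met simultaneously}. We fix such an outcome before starting the next experiment.

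\textit{Freedman's inequality} [8]. If $Z_i\in[0,b]$ are revealed in turn and $\mu=\sum_i\mathbb E(Z_i\mid\text{past})\le M$, then $\Pr(|\sum Z_i-\mu|\ge t)\le2\exp(-t^2/(2b(M+t)))$.

\textit{McDiarmid's inequality} [9], through the following consequence. Let $Z\in[0,M]$, where $M\ge\ell$, depend on independent uniform permutations and uniform choices. Suppose that one transposition or one changed choice alters $Z$ by $O(1)$, and that $Z\ge s$ can be certified by $O(s)$ values. Then very likely $|Z-\mathbb EZ|\le\sqrt M\log D$.

\textit{Harris' inequality} [10]. Increasing events of independent real variables are nonnegatively correlated.
\end{Rem}

\begin{Proposition}
Theorem \ref{t2} implies Theorem \ref{t1}.
\end{Proposition}

\begin{proof}
A \textit{gadget} is a set of $D+1$ vertices spanning at most $L^4$ non-edges. It spans at least one, and the ends of its non-edges are its \textit{terminals}. A vertex of a gadget has no more neighbors outside it than non-neighbors inside it. Two intersecting gadgets share at least $D-2L^4$ vertices. One of these is a terminal of neither, and both gadgets equal its closed neighborhood. So distinct gadgets are disjoint.

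We shall give one color to the ends of one non-edge in each gadget, and distinct further colors to its other terminals. The rest of the gadget takes the unused colors, and all its vertices then see more than $D/2$ colors.

We use induction on $|V(G)|$. Suppose that a gadget has only two terminals and that they have a common neighbor $v$ outside it. Color the graph without this gadget, so that $v$ sees at least $\lceil d(v)/2\rceil-1$ colors. Give the terminals a color different from that of $v$, choosing one that $v$ does not yet see if it sees fewer than $\lfloor D/2\rfloor$. This finishes the coloring. So assume that there is no such gadget.

Delete all gadgets and color the remaining graph $G'$ by Theorem \ref{t2}. A vertex of $G'$ is a \textit{hub} of a gadget if the gadget has exactly three terminals and the vertex is adjacent to all three. A gadget has at most two hubs. Using a balanced orientation of a multigraph, assign each gadget with a hub to one of its hubs so that a hub of $k$ gadgets owns at least $(k-1)/2$ of them.

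In each gadget merge the ends of a uniformly random non-edge. Call the merged pair and the other terminals \textit{units}. If $v\in V(G')$ has $j$ neighbors in a gadget and is not its hub, then the merged pair lies in $N(v)$ with probability at most $j/4$. This is trivial for $j\le1$ and $j\ge4$. For $j=2,3$ some non-edge is not contained in $N(v)$, which gives the bounds $1/2$ and $3/4$.

Next, for each hub, give uniformly random distinct colors to the at most $2D/3$ units of the gadgets it owns. Give every other unit a uniformly random color. These choices are independent. The \textit{rivals} of a unit are the other units of its gadget, and the units and vertices of $G'$ that are adjacent to it or share with it a neighbor of degree at most $L^2$ in $G$. A unit has $O(L^6)=o(D)$ rivals. Uncolor all units that have the color of a rival, and recolor them greedily, avoiding the colors of rivals. The resulting coloring is proper.

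Let $v\in V(G')$ have degree $d$ in $G$ and $d'$ in $G'$. We may assume that it sees fewer than $\lfloor D/2\rfloor$ colors in $G'$. If $d\le L^2$, it sees at least $d'/2$ colors in $G'$ and one new color on each adjacent unit, so at least $d/2$ in all. If $d>L^2$ and $d-d'\le\sqrt L$, then Theorem \ref{t2} already gives $d/2$ colors.

In the remaining case put $\sigma=d'/D$, $u=(d-d')/D$ and $g(\sigma)=\sigma/2+\sigma(1-\sigma)/5$. In $G'$ the vertex $v$ misses at most $(1-g(\sigma)+o(u))D$ colors. (If $d'\le L$, then $\sigma=o(u)$.) Write $u=\beta+\gamma$, where $\gamma D$ counts the neighbors of $v$ in the gadgets of which it is a hub. Very likely $v$ is adjacent to at least $(3\beta/4+2\gamma/3-o(u))D$ units. At least $\gamma D/3-1$ of them lie in gadgets that it owns. Since $1-x\le e^{-x-x^2/2}$ and $u^2\le\gamma^2+2\beta$, a given color is initially absent from all these units with probability at most
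\[\exp\Big(-\frac{3\beta}4-\frac{2\gamma}3-\frac{\gamma^2}{18}+o(u)\Big)\le\Lambda+o(u),\qquad
\Lambda:=\exp\Big(-\frac{2u}3-\frac{u^2}{24}\Big).\]
McDiarmid's inequality applies to the number of new colors on these units. It also applies to the number of colors that are removed from at least one of them, which has mean $o(uD)$. So very likely $v$ finally misses at most $((1-g(\sigma))\Lambda+o(u))D$ colors.

It remains to check that $(1-g(\sigma))\Lambda\le1-(\sigma+u)/2-\Omega(u)$ for $0\le\sigma\le1-u$. By convexity in $\sigma$, only the endpoints matter. Put $P=1+\frac35u+\frac25u^2$. Then $1-g(1-u)=P/2$ and $P(1-u/2)\ge1$. So both endpoint inequalities follow from
\[\Lambda^{-1}\ge1+\tfrac23u+\tfrac{19}{72}u^2+\tfrac{25}{324}u^3
=P+u\big(\tfrac1{15}-\tfrac{49}{360}u+\tfrac{25}{324}u^2\big)\ge P+\tfrac u{200}.\qedhere\]
\end{proof}

We prove Theorem \ref{t2} in two parts. The first turns the almost complete and almost complete bipartite pieces of $G$ into cliques of an auxiliary graph. The second colors that graph by means of Lemma \ref{l1}.

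\section*{The first part.}

\begin{Def}
A \textit{$\zeta$-core} is a pair $(A,B)$ of nonempty vertex sets, equal or disjoint, such that $|A|,|B|\le D$ and every vertex of either set has at least $(1-\zeta)D$ neighbors in the other.
\end{Def}

\begin{Def}
A \textit{system} consists of a graph $H$, a set $S$ of \textit{free} vertices (the others are \textit{bound}), disjoint cliques of size $D$ called \textit{blocks} that cover all bound vertices, and a family of independent $3$-sets called \textit{triples}. We require the following.
\begin{itemize}
\item[(S1)] A block has at most $\eps D$ free vertices. A vertex of a block has at most $\eps D$ neighbors outside it if it is bound, and at most $D/5$ if it is free.
\item[(S2)] A vertex in no block has degree at most $D+D^{0.95}$. A vertex outside a block $Q$ has at most $0.91D$ neighbors in $Q$.
\item[(S3)] $H[S]$ has no $\eps^3$-core.
\item[(S4)] A vertex lies in at most $D^{1.2}$ triples, and a pair in at most $\sqrt D$.
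\end{itemize}
A coloring of $H$ is \textit{good} if it is proper and no triple is monochromatic.
\end{Def}

Let $G$ be as in Theorem \ref{t2}. Put $\xi=\eps^2$ and $\tau=c_0/30$, where $c_0\le1$ is the absolute constant of Lemma \ref{l1}. We take $\eps$ small in terms of $\tau$.

Fix a maximal family of vertex-disjoint $\xi$-cores of $G$. For such a core $(A,B)$, let $A^+$ be the set of vertices with more than $0.9D$ neighbors in $B$, and define $B^+$ symmetrically. Then $A\subseteq A^+$, and counting edges from $B$ gives $|A^+\setminus A|\le2\xi D$. Call $A^+\cup B^+$ a \textit{cluster}. It is \textit{clique-like} if $A=B$, and \textit{bipartite-like} otherwise. No vertex has more than $0.9D$ neighbors in each of two disjoint sets. So clusters are disjoint, and $A^+\cap B^+=\emptyset$ if $A\ne B$.

A vertex is \textit{small} if its degree is at most $L$. Small vertices lie in no cluster. Two vertices are \textit{compatible} if they are non-adjacent and have at most $L^2$ common small neighbors. A vertex with $f$ small neighbors has at most $f/L$ incompatible non-neighbors.

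We partition $V(G)$ into \textit{classes}, which are singletons and compatible pairs. To \textit{draw} $k$ edges of a graph means to choose them successively, each uniformly among the edges disjoint from the earlier ones. The \textit{rate} of a set of edges is the sum, over the $k$ steps, of the conditional probability of choosing an edge from that set. By Freedman's inequality, the rate controls the number of drawn edges in the set. Different clusters are treated independently.

\medskip\noindent\textbf{Clique-like clusters.}
Let $C=A^+$. Call a vertex of $C$ \textit{peripheral} if it has more than $\xi D$ non-neighbors in $A$. No vertex of $A$ is peripheral. A non-peripheral vertex has at most $3\xi D$ non-neighbors in $C$ and at most $3\xi D$ neighbors outside $C$. Let $\Gamma$ be the graph of compatible pairs in $C$ with at least one non-peripheral end.

\begin{Proposition}\label{clique}
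If $|C|=D+k$ with $k\ge1$, one can draw $k$ edges of $\Gamma$. Each edge has rate $O(L^{-4})$. For any set $W$ of non-peripheral vertices, the edges that lie in $W$ or join $W$ to a peripheral vertex have rate $O(\xi|W|)$.
\end{Proposition}

\begin{proof}
A vertex with $f$ neighbors outside $C$ has at least $k-1+f$ non-neighbors in $C$, and at most $f/L$ of them are incompatible with it. So $e(\Gamma)\ge(k-1)|A|/2$. If there are no peripheral vertices, the hypothesis of Theorem \ref{t2} gives $e(\Gamma)\ge L^4/2$. If there are $b\ge1$ of them, then $e(\Gamma)\ge b\xi D/2$.

An edge of $\Gamma$ meets at most $0.11D$ edges. So at least half of the edges are available at each step, and each edge has rate at most $\pi=2k/e(\Gamma)$. If $k\ge2$, then $\pi=O(1/D)$, and at most $3\xi D|W|$ edges meet $W$. If $k=1$, then $\pi=O(L^{-4})$, and the rate in question is at most $\min\{1,\pi|W|^2\}+\pi b|W|=o(|W|)$.
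\end{proof}

The classes of $C$ are these drawn pairs (none if $|C|\le D$) and the remaining singletons. There are at most $D$ of them, and they will form a block.

\medskip\noindent\textbf{Bipartite-like clusters.}
Here the \textit{peripheral} vertices are those outside $A\cup B$. Everything below is symmetric in the two sides. Put
\[r=\max\{|A^+|,|B^+|\}-D,\qquad R=\max\{r,L^2\}\le2\xi D.\]
For $v\in A^+$ put $f(v)=D-|N(v)\cap B^+|$. Then $v$ has at most $f(v)$ small neighbors, and it has $|B^+|-D+f(v)\le R+f(v)$ non-neighbors in $B^+$. A \textit{cross pair} is a compatible pair with ends in $A^+$ and $B^+$, not both peripheral.

\textit{Case 1: some graph $\Gamma$ of cross pairs has $e(\Gamma)\ge R\max\{L^4,9\Delta(\Gamma)\}$.} Draw $m=\lceil\eps R\rceil$ of its edges. At least $(1-\eps)e(\Gamma)$ edges are always available. So each edge has rate $O(L^{-4})$, and the edges meeting a vertex set $W$ have rate at most $\eps|W|/8$.

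\textit{Case 2: there is no such graph.} Then $R=L^2$. Indeed, if $|B^+|=D+r$ with $r\ge L^2$, the cross pairs between $A$ and $B^+$ form a graph with at least $r|A|$ edges and maximum degree at most $D/10$, which is Case 1. It follows that a maximal matching of cross pairs has fewer than $L^6$ edges.

Call $v$ \textit{tight} if $f(v)\le L^2$. A tight vertex has at most $2L^2$ non-neighbors on the opposite side, all compatible with it. \textit{Exclude} every vertex of $A\cup B$ that has a tight non-neighbor on the opposite side. An excluded vertex is covered by the matching, or its tight non-neighbor is. So $O(L^8)=o(D)$ vertices are excluded. Put $m=0$.

In both cases let $B'$ consist of the vertices of $B$ that are neither drawn nor excluded, and let $h=\lfloor(D-m)/2\rfloor$. Both $|B'|$ and $2h$ equal $D-O(\xi D)$. Take $|B'|$ slots and form $h$ boxes of one or two slots each, leaving as few slots as possible outside the boxes. Fill the slots with $B'$ by a uniformly random bijection. If the two occupants of a box are incompatible, expel the second. The contents of the boxes are the \textit{$B$-classes}. The drawn pairs, the $A$-classes and the $B$-classes will form a block.

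Call a vertex of $B'$ \textit{irregular} unless it is placed in a box together with a compatible vertex. This has probability $O(\xi)$. For $W\subseteq B'$, McDiarmid's inequality shows that very likely $W$ has $O(\xi(|W|+L))$ irregular vertices, and that the number of boxes with two occupants from $W$ is
\begin{equation}\label{box}
\frac{|W|^2}{2D}+O(\xi(|W|+L)).
\end{equation}
Hence (\ref{box}) also counts the $B$-classes contained in $W$, and $|W|$ minus (\ref{box}) counts those meeting $W$. We require this for $W=B'$, $B'\cap N(v)$ and $B'\setminus N(v)$, for all $v$ with a neighbor in the cluster.

\medskip\noindent\textbf{The auxiliary graph.}
Pad each block to size $D$ with empty classes. A class in a block is free if it contains a peripheral vertex, and bound otherwise. Each vertex of $G$ not yet in a class becomes a free singleton class in no block.

The vertices of $H$ are the classes. Join two classes if they lie in one block or contain adjacent vertices. Now consider any three neighbors of a small vertex. If they lie in two classes, join these by an \textit{extra} edge. If they lie in three classes, make these a triple. Finally, add an extra edge for each pair lying in more than $\sqrt D$ triples, and discard the triples that contain an edge.

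A good $D$-coloring of $H$ gives a proper $D$-coloring of $G$ satisfying assertion 1) of Theorem \ref{t2}.

\begin{Proposition}
The random choices can be made so that $H$ is a system.
\end{Proposition}

\begin{proof}
Even before discarding, a class $z$ lies in at most $2DL^2$ triples. This gives (S4), and $O(D^{0.6})$ extra edges of the last kind at $z$. At most $L^3$ extra edges arise with two of the three neighbors in $z$. Any other extra edge at $z$ leads to one of at most $2DL^2$ pairs of vertices. Each such pair is drawn at rate $O(L^{-4})$ or shares a box with probability $O(1/D)$. So very likely $z$ has $O(D^{0.9})$ extra edges.

In each core, all but $O(\xi D)$ vertices lie in bound classes. Thus a non-peripheral vertex of a cluster has $O(\xi D)$ neighbors outside the bound classes of that cluster, and a peripheral one has at most $0.1D+O(\xi D)$. A cluster has $O(\xi D)$ peripheral vertices, and no class has two. This proves (S1).

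It also shows that a free class meeting a cluster has at most $D/4$ free neighbors. So an $\eps^3$-core of $H[S]$ would avoid the clusters. Ignoring the extra edges, it would be a further $\xi$-core of $G$. This proves (S3).

For (S2), by (S1) we need only consider a singleton $v$ in no block. The degree bound is clear, and so is the bound for a clique-like cluster. Suppose that $v$ has $sD$ neighbors in $A'$ and $s'D$ in $B'$. By (\ref{box}), it is adjacent to at most $(s-s^2/2+s'-s'^2/2+O(\xi))D$ classes of the block. Since $s+s'\le1$, this is at most $(3/4+O(\xi))D$.
\end{proof}

The next two statements add further very likely requirements to the same experiments. Call a vertex \textit{inner} if it lies in a clique-like cluster, or has at least $(1-\tau)D$ neighbors in one side of a core with $A\ne B$.

\begin{Proposition}\label{inner}
Let $v$ have at least $(1-\tau)D$ neighbors in the side $B$ of a core with $A\neq B$. Let $Q$ be the corresponding block and $f=f(v)$. Very likely the following hold.

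1) At least $\lfloor D/2\rfloor-3\tau f$ classes of $Q$ meet $N(v)\cap B^+$. If $f\le\eps L^2$, then at least $\lfloor D/2\rfloor$ do.

2) Suppose that $f>\eps L^2$ and $|N(v)\setminus B^+|\ge f/2$. Then at least $f/5$ classes that meet $N(v)\setminus B^+$ are $A$-classes or lie outside $Q$. Each of those outside $Q$ is non-adjacent in $H$ to at least $D/300$ of the $A$-classes.
\end{Proposition}

\begin{proof}
1) Note that $f\le\tau D$. By (\ref{box}), the number of $B$-classes disjoint from $N(v)$ is at most $(R+f)^2/(2D)+O(\xi(R+f))\le O(\xi R)+2\tau f$.

In Case 1, very likely at most $\eps(R+f)/7$ drawn pairs meet $B^+\setminus N(v)$. Since $m+h\ge D/2+\eps R/2-1$, at least $D/2+\eps R/3-3\tau f$ classes remain. This gives both claims. In Case 2, a tight $v$ has a neighbor in each of the $\lfloor D/2\rfloor$ $B$-classes. If $v$ is not tight, then $R<f$, and it misses at most $3\tau f$ of them.

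2) The set $N(v)\setminus B^+$ has between $f/2$ and $f$ vertices. Very likely only $O(\eps f)$ of them lie in drawn pairs of $Q$, so the others occupy at least $f/5$ classes. A class in another block has at most $D/5$ neighbors among the $h>0.49D$ $A$-classes. A singleton outside $B^+$ has at least $(0.1-O(\xi))D$ non-neighbors in $A'$. By (\ref{box}), it is non-adjacent to at least $(1/200-O(\xi))D$ of the $A$-classes.
\end{proof}

Now let $v$ be a non-inner vertex of degree $d>L$. Split $N(v)$ into parts $N_0,N_1,\dots$ as follows. A part with $j\ge1$ consists of the non-peripheral neighbors in one clique-like cluster, or of the non-excluded neighbors in one side of a core with $A\neq B$. The remaining neighbors form $N_0$, and they lie in distinct free classes. Put $s_j=|N_j|/D$. Then $s_j\le1-\tau$ for $j\ge1$.

Let $X_v$ consist of the classes that meet $N_0$ and the bound classes, other than cross pairs, that meet $N(v)$. Thus $|X_v\cap S|=s_0D$.

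\begin{Proposition}\label{outer}
Very likely $|X_v|\ge d/3$ and
\[\prod_Q\Big(1-\frac{|(X_v\cap Q)\setminus S|}D\Big)\le\prod_{j\ge1}\frac1{1+s_j}+O(\eps)\sum_{j\ge1}s_j+o(d/D).\]
\end{Proposition}

\begin{proof}
For $j\ge1$, call a vertex of $N_j$ \textit{lost} if one of the following holds: it is in a drawn cross pair; it is drawn together with a peripheral vertex or another vertex of $N_j$; it is irregular; or $|N_j|\le L$ and it shares a box with another vertex of $N_j$. By the rates computed above and the two concentration inequalities, very likely the total number of lost vertices is at most $O(\eps)\sum_{j\ge1}|N_j|+o(d)$. For each part with $|N_j|>L$, by (\ref{box}) at most $(s_j^2/2+O(\xi s_j))D$ boxes hold two of its vertices.

Let $b_jD$ be the number of bound classes of $X_v$ meeting $N_j$. Since $s-s^2/2\ge s/(1+s)$ on $[0,1]$, we obtain
\[\sum_{j\ge1}\max\Big\{0,\frac{s_j}{1+s_j}-b_j\Big\}\le O(\eps)\sum_{j\ge1}s_j+o(d/D).\]
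The product over blocks is at most $\prod_{j\ge1}(1-b_j)$, and both claims follow.
\end{proof}

\section*{The second part.}

In a system, a \textit{test set} is a vertex set $X$ with $\ell\le|X|\le D$. A \textit{test pair} $(Y,Z)$ consists of a set $Z$ of bound vertices of one block and a set $Y$ outside that block, such that $\ell\le|Y|\le D$ and every vertex of $Y$ has at least $D/300$ non-neighbors in $Z$.

\begin{Lem}\label{l1}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for every sufficiently small $\eps$ and all $D$ large in terms of $\eps$. Let a system be given with a family of test sets and test pairs, each vertex occurring in at most $D^2$ of them. Then there is a good $D$-coloring with the following properties.

(a) Each test set $X$ carries at least
\[D\Big(1-\frac1{1+a}\prod_Q(1-b_Q)\Big)-\eps^{40}|X\cap S|-\eps^{1/6}|X\setminus S|\]
colors, where $a=|X\cap S|/D$ and $b_Q=|(X\cap Q)\setminus S|/D$.

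(b) Each test set with $a\ge1-\eps^{30}$ carries at least $D/2$ colors.

(c) For each test pair, at least $c_0|Y|$ colors occur on both $Y$ and $Z$.
\end{Lem}

\begin{proof}[Deduction of Theorem \ref{t2}]
Use the sets $X_v$ as test sets. In Statement \ref{inner}, 2), let $Y_v$ consist of the classes outside $Q$ that meet $N(v)\setminus B^+$. If $|Y_v|\ge f/10$, make it a test pair with the set of $A$-classes. Apply the lemma. We must check assertion 2) of Theorem \ref{t2} for a vertex $v$ of degree $d>L$.

A vertex of a clique-like cluster sees at least $0.9D-2\xi D$ colors.

Let $v$ be as in Statement \ref{inner}. If $f\le\eps L^2$, we are done. Suppose that $f>\eps L^2$. If $|N(v)\setminus B^+|<f/2$, then $D-d>f/2$. The required number of colors is then at most $D/2-0.15f+\sqrt L\le\lfloor D/2\rfloor-3\tau f$, and part 1) suffices. Otherwise $v$ sees at least $c_0f/10=3\tau f$ colors of $A$-classes, directly if $|Y_v|<f/10$ and by (c) if not. These colors differ from those counted in part 1), so $v$ sees at least $\lfloor D/2\rfloor$ colors.

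Finally, let $v$ be non-inner. By (b) we may assume that $s_0<1-\eps^{30}$. Put $\sigma=d/D$, $e_2=\sum_{i<j}s_is_j$ and
\[\Sigma=\sum_{j\ge0}s_j(1-s_j)=\sigma(1-\sigma)+2e_2.\]
Then $\Sigma\ge\eps^{30}s_0+\tau\sum_{j\ge1}s_j$. So the error terms in (a) and Statement \ref{outer} cost at most $\Sigma D/40$ colors. The main term satisfies
\[1-\prod_{j\ge0}\frac1{1+s_j}\ge1-\frac1{1+\sigma+e_2}\ge\frac\sigma{1+\sigma}+\frac{e_2}5
\ge\frac\sigma2+\frac{\sigma(1-\sigma)}5+\frac\Sigma{20}.\]
Since $\Sigma D/40\ge\eps^{30}d/40>\sqrt L$, Theorem \ref{t2} follows.
\end{proof}

\medskip\noindent\textit{Proof of Lemma \ref{l1}.}
From now on neighborhoods refer to $H$. For the local lemma, vertices of a common triple, test set or test pair are also regarded as being at distance one. Put
\[\delta=\eps^7,\qquad T=\eps^{-1/10},\qquad\eta=2e^{-T},\qquad\rho=\eps^{1/5},\qquad\theta=0.02.\]
As $\eps\to0$, $\eta$ is smaller than any fixed power of $\eps$.

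For $x\notin Q$, let $w_Q(x)D$ be the number of bound neighbors of $x$ in the block $Q$. For $x\in Q$ put $w_Q(x)=0$. Put $\kappa_x=\max\{0,1-|N(x)\cap S|/D\}$ for free $x$, and $\kappa_x=0$ for bound $x$. By (S1) and (S2),
\begin{equation}\label{weights}
\sum_xw_Q(x)\le\eps D,\qquad
\sum_Qw_Q(x)\le\begin{cases}\kappa_x+o(1),&x\text{ free},\\ \eps,&x\text{ bound}.\end{cases}
\end{equation}
Let $H_0$ consist of the edges between free vertices and the edges between bound vertices of a common block. The degree of $x$ in $H_0$ is at most $(1-\kappa_x+o(1))D$. Call distinct vertices $x,y$ \textit{unrelated} if they are non-adjacent and $\min\{w_Q(x),w_Q(y)\}\le\theta/4$ for all $Q$.

\begin{Proposition}\label{sparse}
1) If $x$ is free and $\kappa_x\le\delta$, then at least $\delta D$ vertices of $N(x)\cap S$ are each unrelated to at least $\delta D$ vertices of this set.

2) Let $X\subseteq S$ and $(1-\delta)D\le|X|\le D$. Then one of the following holds.
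\begin{itemize}
\item At least $\delta D$ vertices $x\in X$ have $\kappa_x\ge\delta/2$ or $|N(x)\cap X|\ge\delta D/2$.
\item One can choose $x\in X$, then $x'\in X$, then $y\in(N(x)\cap S)\setminus X$, each in at least $\delta D/2$ ways, so that $x'$ is unrelated to both $x$ and $y$.
\end{itemize}
\end{Proposition}

\begin{proof}
1) At least $\delta D$ vertices of $W=N(x)\cap S$ have at least $\delta D$ non-neighbors in $W$. Otherwise, deleting these vertices and trimming to size at most $D$ would give a $4\delta$-core, contrary to (S3). Let $y$ be such a vertex. If all $w_Q(y)\le\theta/4$, then $y$ is unrelated to all its non-neighbors. If not, then $\kappa_y\ge\theta/4-o(1)$, so $y$ has at least $\theta D/5$ non-neighbors in $W$. By (\ref{weights}), only $O(\eps D)$ of them violate the condition on weights.

2) Let $X'$ consist of the vertices of $X$ with at least $(1-\delta)D$ neighbors in $S\setminus X$. If the first alternative fails, then $|X'|\ge(1-2\delta)D$. Take any $x\in X'$, and let $W$ be $(N(x)\cap S)\setminus X$ trimmed to size at most $D$.

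At least $2\delta D$ vertices $x'\in X'$ have at least $\delta D$ non-neighbors $y\in W$. Otherwise let $A$ consist of the other vertices of $X'$, and delete from $W$ the at most $\sqrt\delta D$ vertices that have more than $\sqrt\delta D$ non-neighbors in $A$. This would give a $2\sqrt\delta$-core, contrary to (S3). At most $(\delta+o(1))D$ of the vertices $x'$ are adjacent to $x$. The condition on weights holds because $\kappa_{x'}\le\delta$.
\end{proof}

Let $\mathcal F$ consist of the following sets, together with their free and bound parts:
\begin{itemize}
\item the blocks, the sets $N(x)$, $N_{H_0}(x)$, $N(x)\setminus N_{H_0}(x)$ and $N(x)\cap Q$, and $N(x)\setminus Q$ for $x\in Q$;
\item for each test set, the sets $X$, $X\cap Q$, $X\cap N(x)$, and the union of those sets $(X\cap Q)\setminus S$ that have size less than $\ell$;
\item for each test pair, the sets $Y$, $Z$ and $Z\setminus N(y)$ for $y\in Y$;
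\item the sets of vertices and of successive choices in Statement \ref{sparse}, with part 2) applied to the free parts of test sets where they are large enough.
\end{itemize}
These sets have size at most $2D$ and bounded diameter, and each vertex is in $D^{O(1)}$ of them. A vertex set $U$ is \textit{typical}, with parameter $n\in[\eta D,D]$, if
\begin{equation}\label{typical}
|F\cap U|=\frac nD|F|+O_\eps\Big(\frac{|F|+\ell}{\log D}\Big)\qquad\text{for all }F\in\mathcal F.
\end{equation}

\medskip\noindent\textbf{One color.}
Let $U$ be typical. Give its vertices independent exponential \textit{times} $t_x$ with mean $n$. A vertex is \textit{active} if its time is at most $T$.

Call $x$ \textit{overloaded} if for some $Q$ with $w_Q(x)>0$ we have $\sum w_Q(y)\ge\theta$. Here the sum is over the active $y\ne x$ that are of the same kind as $x$ (free or bound) and satisfy $w_Q(y)\le w_Q(x)$. By (S1) and (\ref{typical}), $\sum_{y\in U}w_Q(y)\le2\eps n$. So the random sum has mean at most $2T\eps$ and variance at most $2T\eps w_Q(x)$. Chebyshev's inequality gives
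\begin{equation}\label{cheb}
\Pr(\text{one of the sums for $x$ reaches }\theta/2)=O(T\eps)\sum_Qw_Q(x).
\end{equation}

Call $x$ \textit{eligible} if it precedes all its $H_0$-neighbors in $U$ and, when it is free, is not overloaded. Put $\Phi_x(t)=n\Pr(t_x\le t,\ x\text{ eligible})$. This function is continuous, and $\Phi_x(t)\le t$. Given $t_x$, both conditions for eligibility are increasing in the other times. By Harris' inequality, (\ref{weights}) and (\ref{cheb}), for $t\le T$ we have
\begin{align}
\Phi_x(t)&\ge(1-O(T\eps\kappa_x))\int_0^te^{-(1-\kappa_x)s}\,ds-o(1)\notag\\
&\ge1-e^{-t}+\kappa_x\Big(\int_0^tse^{-s}\,ds-O(T^2\eps)\Big)-o(1).\label{Phi}
\end{align}
So there is $T_x\in(1/2,T]$ with $\Phi_x(T_x)=1-\eta$.

Let $I$ be the set of eligible vertices $x$ with $t_x\le T_x$. Every vertex of $U$ lies in $I$ with the same probability
\[\lambda=(1-\eta)/n.\]
The sets $I\cap S$ and $(I\cap Q)\setminus S$, over all blocks $Q$, are mutually independent random sets. Each of the latter has at most one vertex.

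Obtain $J$ from $I$ by deleting all vertices that lie in a triple of active vertices, and all bound vertices that are overloaded or have an active neighbor along an edge outside $H_0$. Then $J$ contains no edge and no triple. By (S1), (S4) and (\ref{cheb}),
\begin{equation}\label{loss}
\Pr(x\in I\setminus J)\le\begin{cases}o(1/D),&x\text{ free},\\ \sqrt\eps/n,&x\text{ bound}.\end{cases}
\end{equation}
No vertex of $J$ is overloaded. Applying this to a vertex of each kind with the largest $w_Q$, we get
\begin{equation}\label{column}
\sum_{x\in J}w_Q(x)\le0.91+\eps+2\theta<0.96\qquad\text{for every block }Q.
\end{equation}

\begin{Proposition}\label{plant}
Let $P'\subseteq P\subseteq U$ with $|P|\le3$, and suppose that each vertex of $P'$ is unrelated to all other vertices of $P$. Let $W\subseteq U$ with $|W|\le3n$. Condition on any times at most $1/2$ on $P$. Then with probability $\Omega(1)$ all times on $W\setminus P$ exceed $1/2$ and $P'\subseteq I$. If $|P|=2$, the same holds with $J$ in place of $I$.
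\end{Proposition}

\begin{proof}
At most $7n$ vertices of $U\setminus P$ lie in $W$ or are $H_0$-adjacent to $P'$. All their times exceed $1/2$ with probability at least $e^{-4}$. The vertices of $P$ add at most $\theta/2$ to any overload sum of a vertex of $P'$. So by (\ref{cheb}), (S1) and (S4), the other obstructions have total conditional probability $O(T\eps)$.
\end{proof}

\begin{Proposition}\label{one}
With $a$ and $b_Q$ as in the lemma, the following hold.

1) $J$ meets a test set $X$ with probability at least
\[1-\frac1{1+a}\prod_Q(1-b_Q)-O\big(\eta|X|+\sqrt\eps\,|X\setminus S|\big)/D.\]

2) If $a\ge1-\delta$, then $J$ meets $X\cap S$ with probability at least $a/2+\Omega(\delta^3)$.

3) $J$ meets both sets of a test pair $(Y,Z)$ with probability $\Omega(|Y|/D)$.

4) If $x$ lies in no block, then $I$ misses $N(x)$ with probability $\Omega(\kappa_x+\delta^2)$.
\end{Proposition}

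\begin{proof}
By (\ref{loss}), it is enough to prove 1) and 2) for $I$. Put $W=X\cap S\cap U$. For $x\in W$, let $E_x$ be the event that $x\in I$ and $x$ is the first vertex of $W$. Take any $\alpha\in(0,1.1]$ with $\alpha n\ge|W\setminus N(x)|$. An eligible $x$ precedes its neighbors in $W$, so Harris' inequality gives
\[n\Pr(E_x)\ge\int_0^{T_x}e^{-\alpha t}\,d\Phi_x(t)=\alpha\int_0^\infty e^{-\alpha t}\Phi_x(\min\{t,T_x\})\,dt.\]
By (\ref{Phi}) and the choice of $T_x$,
\[\Phi_x(\min\{t,T_x\})\ge1-e^{-t}-2\eta+\frac{\kappa_x}{20}\mathbf1_{[1/2,1]}(t)-O(T^2\eps\kappa_x)\mathbf1_{[0,T]}(t).\]
Since $T^3\eps$ is small, it follows that
\begin{equation}\label{first}
n\Pr(E_x)\ge\frac1{1+\alpha}+\frac{\alpha\kappa_x}{200}-2\eta.
\end{equation}

1) The events $E_x$ are disjoint. Sum (\ref{first}) with $\alpha=|W|/n=a+o(|X|/D)$. We find that $I$ misses $X\cap S$ with probability at most $1/(1+a)+O(\eta|X|/D)$.

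It misses $(X\cap Q)\setminus S$ with probability $1-\lambda|(X\cap Q\cap U)\setminus S|$. For a part of size at least $\ell$, this is $1-b_Q+O(\eta b_Q)$. For the smaller parts, apply (\ref{typical}) to their union. The product of their probabilities is at most $\exp(-\sum b_Q)+O(\eta|X|/D)$, and for these parts $\exp(-\sum b_Q)=\prod(1-b_Q)+o(|X|/D)$. Independence now gives 1).

2) The events $E_x$ already give probability $a/(1+a)-O(\eta)\ge a/2-O(\eta)$. Apply Statement \ref{sparse}, 2) to $X\cap S$. In the first alternative, (\ref{first}) improves by $\Omega(\delta)$ for $\Omega(\delta n)$ vertices $x$, either through $\kappa_x$ or by taking $\alpha=a-\delta/3$. This adds $\Omega(\delta^2)$.

In the second alternative, $U$ contains $\Omega(\delta^3n^3)$ of the choices $(x,x',y)$. For each of them consider the following event: $t_y<t_x<t_{x'}\le1/2$, all other times in $W\cup(N(x)\cap S\cap U)$ exceed $1/2$, and $x'\in I$. By Statement \ref{plant}, it has probability $\Omega(n^{-3})$. The event determines $(x,x',y)$, so these events are disjoint. In each of them the first vertex of $W$ is outside $I$, so they are also disjoint from the events already counted. They add $\Omega(\delta^3)$.

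3) There are $\Omega(n^2|Y|/D)$ non-adjacent pairs $y\in Y\cap U$, $z\in Z\cap U$. Each pair is unrelated, since $z$ is bound. By Statement \ref{plant}, with probability $\Omega(n^{-2})$ both vertices lie in $J$ and are the only vertices of $Y\cup Z$ with time at most $1/2$. These events are disjoint.

4) The probabilities that $I$ meets $(N(x)\cap Q)\setminus S$ are at most $0.92$ each, and their sum is at most $1+o(1)$. So $I$ misses all bound neighbors of $x$ with probability $\Omega(1)$. This event is independent of $M=|I\cap N(x)\cap S|$, and
\[\Pr(M=0)\ge1-\mathbb EM+\Pr(M\ge2)\ge\kappa_x-o(1)+\Pr(M\ge2).\]
If $\kappa_x>\delta$, this suffices. Otherwise Statement \ref{sparse}, 1) gives $\Omega(\delta^2n^2)$ unrelated pairs in $N(x)\cap S\cap U$. The argument of 3) then gives $\Pr(M\ge2)=\Omega(\delta^2)$.
\end{proof}

\medskip\noindent\textbf{A partial coloring.}
Say that color $i$ is \textit{blocked} at $z$ if it occurs on a neighbor of $z$ that shares no block with $z$, or on both other vertices of a triple through $z$.

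\begin{Proposition}\label{nibble}
There is a good partial $D$-coloring $\psi$ with the following properties.

1) For each event in Statement \ref{one}, the proportion of the $D$ color classes that have the stated property satisfies the stated bound (with adjusted absolute constants).

2) Each $F\in\mathcal F$ has at most $\eta|F\cap S|+o(|F|+\ell)$ uncolored free vertices, and at most $2\sqrt\eps\,|F\setminus S|+o(|F|+\ell)$ uncolored bound vertices.

3) At each vertex, only $o(D)$ colors are blocked through triples.

4) For each vertex $z$ and color $i$, at most $D^{0.6}$ triples contain $z$ and another vertex of color $i$.

5) Each color is blocked at no more than $0.97D$ bound vertices of each block.
\end{Proposition}

\begin{proof}
Split the colors into $O(\log D)$ rounds of $m\le\lceil D/\log D\rceil$ colors each. Start with $U=V(H)$ and $n=D$. In a round, run the one-color experiment on $U$ independently $m$ times, obtaining sets $I_i\supseteq J_i$. Put $U^0=U$ and $U^i=U^{i-1}\setminus I_i$. Give the $i$-th color of the round to $J_i\cap U^{i-1}$. The next round uses $U^m$ and $n'=(1-m\lambda)n=n-(1-\eta)m$. After the last round the parameter is $\eta D$.

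Very likely a set $F\in\mathcal F$ has at most $\log D$ active vertices in one experiment. After truncation, Freedman's inequality therefore applies to counts in $F$ with $b=\log D$. It gives deviations at most $(|F|+\ell)^{2/3}$ per round.

The conditional mean of $|F\cap I_i\cap U^{i-1}|$ is $\lambda|F\cap U^{i-1}|$. So very likely only $O_\eps((|F|+\ell)/\log D)$ vertices of $F$ leave $U$ in the round. Substituting this back into the conditional means gives
\[|F\cap U^m|=(1-m\lambda)|F\cap U|+O_\eps\big((|F|+\ell)/\log^2D\big).\]
Summing these errors shows that (\ref{typical}) holds throughout.

The same bound on departures shows that replacing $J_i$ by $J_i\cap U^{i-1}$ lowers the conditional probabilities in Statement \ref{one} by only $o(|X|/D)$ or $o(|Y|/D)$. For a test pair, a loss requires active vertices in both $Y$ and $Z$, one of which has already left. Freedman's inequality, summed over the rounds, now gives 1).

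An uncolored vertex remains in the final $U$ or lies in some $I_i\setminus J_i$. So (\ref{typical}) and (\ref{loss}) give 2) in the same way. A color is blocked at a given vertex through a triple with probability at most $D^{1.2}(T/n)^2=o(1)$, which gives 3).

For 4), sum over the active $y\neq z$ the number of triples containing $y$ and $z$. The terms are independent and at most $\sqrt D$, and the mean is $O_\eps(D^{0.2})$. So very likely the sum is at most $D^{0.6}$.

For 5), edges account for at most $0.96D$ vertices, by (\ref{column}). At most $D^{2.2}$ pairs form a triple with a vertex of a given block $Q$. The expected number of such pairs with both ends active is $\mu=O_\eps(D^{0.2})$. The probability that $k$ disjoint ones exist is at most $\mu^k/k!$. So very likely some $2D^{0.3}$ vertices cover all these active pairs. By the bound just proved for 4), triples then account for at most $2D^{0.9}$ vertices of $Q$.

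In each round, the local lemma lets us meet all these requirements together.
\end{proof}

\medskip\noindent\textbf{Completing the coloring.}
From now on ``blocked'' refers to $\psi$. Call a color \textit{light} for a block $Q$ if it is blocked at no more than $D/2$ bound vertices of $Q$. At most $(\eps+o(1))D$ colors are blocked at a bound vertex, so all but $3\eps D$ colors are light.

For $u\in Q$ and a color $i$, let $\Pi(u,i)$ consist of the colored bound vertices $z\in Q$ such that $i$ is not blocked at $z$ and $\psi(z)$ is not blocked at $u$. By (S1) and Statement \ref{nibble},
\begin{equation}\label{partners}
|\Pi(u,i)|\ge D/50\qquad\text{if $u$ is bound or $i$ is light.}
\end{equation}
Indeed, the two cases give $(0.03-O(\sqrt\eps))D$ and $(1/2-1/5-O(\sqrt\eps))D$.

Independently mark each colored bound vertex as \textit{reserved} with probability $\rho$, as \textit{erased} with probability $\sqrt\eps$, or not at all. The following requirements are very likely, so we may assume all of them.
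\begin{itemize}
\item Each set in (\ref{partners}) has at least $\rho D/100$ reserved vertices, and each block has at least $\sqrt\eps D/2$ erased vertices.
\item Up to an error $o(|F|+\ell)$, each $F\in\mathcal F$ has at most $\rho|F\setminus S|$ reserved and $\sqrt\eps\,|F\setminus S|$ erased vertices.
\item For each test pair, at least half of the colors common to $Y$ and $Z$ occur on unmarked vertices of both.
\end{itemize}
Uncolor the erased vertices. We will not change the color of any unmarked colored vertex. So Statement \ref{nibble}, 1) will give (a), (b) and (c), because $\eta\ll\eps^{40}$, $\rho\ll\eps^{1/6}$ and $\delta^3\gg\eps^{30}$. The constant in (c) is absolute.

A block has as many unused colors as uncolored vertices. This number lies between $\sqrt\eps D/2$ and $O(\sqrt\eps D)$. Assign the unused colors bijectively to the uncolored vertices, writing $i(u)$ for the color assigned to $u$. Do this so that the at most $\eps D$ free ones get light colors.

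Now each uncolored vertex $u$ makes an independent random choice.
\begin{itemize}
\item If $u$ lies in a block, it chooses a uniformly random reserved \textit{partner} $z\in\Pi(u,i(u))$. Then $u$ receives the color $\psi(z)$, and $z$ receives $i(u)$.
\item Otherwise $u$ receives a uniformly random color that is not blocked at $u$. By Statement \ref{nibble}, there are $\Omega((\kappa_u+\delta^2)D)$ such colors.
\end{itemize}
The event that $z$ receives color $i$, when possible, is given by one value of one choice. Its probability satisfies
\begin{equation}\label{q}
q(z,i)=O\Big(\frac1{\rho D}\Big)\ \text{ if $z$ is in a block},\qquad
q(z,i)=O\Big(\frac1{(\kappa_z+\delta^2)D}\Big)\ \text{ otherwise}.
\end{equation}
We forbid the following events:
\begin{itemize}
\item[(B1)] two given vertices choose the same partner;
\item[(B2)] both ends of a given edge, not inside a block, receive a given color;
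\item[(B3)] two vertices of a given triple receive a given color, and the third either receives it too or has it in $\psi$.
\end{itemize}
If none of them occurs, each block uses every color once. No vertex receives a color blocked at it, so the final coloring is then good.

Each bad event involves at most three choices. In (B2) and (B3) no two of the vertices share a block, so their colors come from different choices. By the local lemma, it suffices to show that the bad events involving the choice of a fixed $u$ have total probability at most $1/12$.

The events (B1) contribute $O(\sqrt\eps/\rho)$. Each value of the choice of $u$ gives a color to at most two vertices $z$. So by Statement \ref{nibble}, 4) and (S4), the events (B3) contribute $O_\eps(D^{0.6}/D+D^{1.2}/D^2)=o(1)$.

For (B2), let $z'$ be the other end of the edge. A vertex has at most $2\eta D$ uncolored free neighbors, so the edges with $z'$ free contribute $O(\eta/\delta^2)$. The edges with both ends bound contribute $O(\eps/\rho)$, by (S1).

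There remains the case where $z=u$ is free and $z'$ is bound. There are $b=D\sum_Qw_Q(u)\le(\kappa_u+o(1))D$ such vertices $z'$. Only $O(\sqrt\eps)b+o(D)$ of them are uncolored, and each of the others has $\sum_iq(z',i)=O(\sqrt\eps/\rho)$. By (\ref{q}), their contribution is at most
\[\max_iq(u,i)\cdot\big(O(\sqrt\eps/\rho)\,b+o(D)\big)=O(\sqrt\eps/\rho^2)=O(\eps^{1/10}).\]
The total is less than $1/12$ when $\eps$ is small and $D$ is large. This proves Lemma \ref{l1}, and with it Theorems \ref{t2} and \ref{t1}.\qed

\begin{flushleft}
\bf\large Bibliography
\end{flushleft}

[1] R.\,L.\,Brooks, \textit{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. 37 (1941), 194--197.

[2] N.\,V.\,Gravin, \textit{Nondegenerate colourings in the Brooks theorem}, Discrete Math. Appl. 19 (2009), 533--553; preprint version arXiv:0812.0372.

[3] D.\,V.\,Karpov, \textit{Dynamic proper vertex colorings of the graph}, Zap. Nauchn. Sem. POMI 381 (2010), 47--77; English version in J. Math. Sci. 179 (2011), 601--615.

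[4] C.-H.\,Liu, B.\,Reed, \textit{Peaceful colourings}, arXiv:2402.09762.

[5] Q.\,Chuet, T.\,Dai, Q.\,Ouyang, F.\,Pirot, \textit{New bounds for proper $h$-conflict-free colourings}, arXiv:2505.04543.

[6] M.\,Molloy, B.\,Reed, \textit{Graph Colouring and the Probabilistic Method}, Springer, Berlin, 2002.

[7] N.\,Alon, J.\,H.\,Spencer, \textit{The Probabilistic Method}, 4th ed., Wiley, 2016.

[8] D.\,A.\,Freedman, \textit{On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.

[9] C.\,McDiarmid, \textit{Concentration for independent permutations}, Combin. Probab. Comput. 11 (2002), 163--178.

[10] T.\,E.\,Harris, \textit{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\end{document}
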